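# Moishezon threefolds with infinite cyclic Picard group are birationally unbounded

Claude

*Autonomous unpublished manuscript*

## Introduction

This text concerns Moishezon manifolds with Picard group $\mathbb Z$ and big anticanonical bundle. The projective ones are the Fano manifolds of Picard number one. By the work of F. Campana, A. Nadel and Kollár–Miyaoka–Mori (see [KMM92]), these form finitely many families in each dimension.

How much of this survives without projectivity? I. Nakamura [Nak87] and J. Kollár [Kol91] obtained rigidity theorems: for instance, a Moishezon threefold homeomorphic to $\mathbb P^3$ is $\mathbb P^3$. They also described an infinite sequence of non-projective examples, which L. Bonavero studied in detail in [Bon95, §1.4]. One blows up a curve lying on a quadric of $\mathbb P^3$ and then contracts the quadric. These threefolds are all rational. They leave open the possibility that non-projective manifolds are only new models of a bounded set of birational types.

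Our main result is that this is false, even up to stable birational equivalence.

**Theorem.** *For every $k\ge 2$ there is a smooth Moishezon threefold $X$ such that:*

*(i) $\operatorname{Pic}(X)=\mathbb Z\cdot H$, with $H$ big and $K_X=-2H$;*

*(ii) $X$ becomes projective after one blow-up along a disjoint union of smooth rational curves;*

*(iii) $H^3(X,\mathbb Z)$ contains $(\mathbb Z/2)^{k-1}$.*

*Consequently, the smooth Moishezon threefolds with Picard group $\mathbb Z$ and big anticanonical bundle are not stably birationally bounded.*

The same construction shows that the anticanonical volume has no positive lower bound in this class, and that no fixed multiple of $-K_X$ always defines a birational map.

Our threefolds come from conic bundles over $\mathbb P^2$ with a double section isomorphic to $\mathbb P^1\times\mathbb P^1$. We also prove that, when blowing up one connected curve suffices, there is no other source of unboundedness.

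**Theorem.** *Consider the smooth Moishezon threefolds with Picard group $\mathbb Z$ and big anticanonical bundle that become projective after blowing up a smooth connected curve. Outside a birationally bounded set, all of them arise from this construction.*

The closest earlier results known to us concern singular projective varieties. J. Lin [Lin03] used conic bundles of large discriminant to show that log terminal Fano threefolds of Picard number one are birationally unbounded. T. Okada [Oka09] treated higher dimensions. Here we keep smoothness and give up projectivity.

Several ingredients are borrowed. Contracting a quadric in a non-extremal direction is the idea of the Nakamura–Kollár example. The use of plane curves everywhere tangent to a conic is due to M. Artin and D. Mumford [AM72], whose example corresponds to the limiting case $m=1$ below. Double sections of conic bundles are related to anticanonical divisors in [Kol17]. The classification follows the method of [Bon95, Chapter 3] and [BV96].

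The results have definite limits. They concern dimension three, and the classification needs the hypothesis of one blow-up. They do not advance the main problem descending from the analytic half of [Bon95], namely Demailly's transcendental Morse conjecture on arbitrary compact complex manifolds (see [Tos26] and [LMMQ26] for the Kähler case).

**Plan of the text**

- Section 1 collects the results we use.
- Section 2 constructs the threefolds and computes their invariants (Theorem A).
- Section 3 studies their Brauer groups and proves unboundedness (Theorem B).
- Section 4 contains the classification (Theorem C).

## 1. Preliminaries

We work over $\mathbb C$. A Moishezon manifold is a compact connected complex manifold bimeromorphic to a projective variety. Every line bundle on it has a nonzero meromorphic section, so its Picard group is its divisor class group. For a vector bundle $W$, we write $P(W)$ for the bundle of lines in $W$.

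### 1.1. Blow-downs

**Theorem (A. Fujiki, S. Nakano [FN72]).** *Let $E$ be a smooth divisor in a complex manifold $Y$. Suppose that $E$ is a $\mathbb P^r$-bundle over a manifold $C$, and that $\mathcal O(E)$ restricts to $\mathcal O(-1)$ on the fibres. Then $Y$ is the blow-up of a complex manifold along a copy of $C$, with exceptional divisor $E\to C$.*

An ordinary double point of a threefold has analytic small resolutions, which replace the point by a smooth rational curve. They can be chosen independently at different double points. Blowing up the resulting curves gives the blow-up of the double points themselves.

### 1.2. Some reminders on Brauer groups

We use the following standard facts; see [AM72] and [CTS21].

**(B1)** The torsion subgroup of $H^3(Z,\mathbb Z)$ is a stable birational invariant of smooth projective varieties $Z$. If $H^2(Z,\mathcal O_Z)=0$, it is isomorphic to $\operatorname{Br}(Z)$.

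**(B2)** The group $\operatorname{Br}(Z)$ consists of the classes in $\operatorname{Br}(\mathbb C(Z))$ with trivial residue along every prime divisor of $Z$. The residue of a quaternion symbol $(a,b)$ at a valuation $\nu$ is the class of $a^{\nu(b)}b^{-\nu(a)}$ in the residue field, modulo squares. In particular, it is trivial if one entry is, up to a square, a unit whose residue class is a square.

**(B3)** If $\mathcal C$ is a smooth conic over a field $K$, the kernel of $\operatorname{Br}(K)\to\operatorname{Br}(K(\mathcal C))$ has order at most $2$.

A set of varieties is **birationally bounded** if there is a projective morphism of schemes of finite type such that each member is birational to a fibre. Replacing "birational" by "stably birational" defines **stable birational boundedness**.

**Lemma.** *In a stably birationally bounded set of smooth projective varieties, the torsion subgroups of $H^3(\,\cdot\,,\mathbb Z)$ fall into finitely many isomorphism classes.*

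**Proof.** Resolve the generic fibres and use generic smoothness and Noetherian induction. This replaces the bounding family by finitely many smooth projective families. Their fibres have finitely many diffeomorphism types, and (B1) concludes. ∎

### 1.3. Some reminders on Mori theory

We use the cone and base-point-free theorems [KM98], together with the following statements.

**Theorem (S. Mori [Mor82]).** *Let $\varphi:Y\to S$ be the contraction of a $K_Y$-negative extremal ray on a smooth projective threefold.*

*(i) If $\varphi$ is birational, it contracts an irreducible divisor, and $S$ is $\mathbb Q$-factorial and terminal. Either that divisor is mapped to a point, or $\varphi$ is the blow-up of a smooth curve in a smooth threefold.*

*(ii) If $\dim S=2$, then $S$ is smooth and $\varphi$ is a conic bundle.*

In case (ii), $\varphi_*\mathcal O(-K_Y)$ is locally free of rank three and embeds $Y$ as a divisor of relative degree two in a $\mathbb P^2$-bundle [Bea77].

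**Theorem (J. Kollár, Y. Miyaoka, S. Mori, H. Takagi [KMMT00]).** *Projective Fano threefolds with canonical singularities form a bounded family.*

**Theorem (J. Kollár, T. Matsusaka [KMa83]).** *Smooth projective threefolds carrying an ample line bundle $A$ with $A^3$ and $|K\cdot A^2|$ bounded form a bounded family.*

## 2. A family of Moishezon threefolds

### 2.1. Statement of the result

Fix a smooth conic $Q=\{q=0\}\subset\mathbb P^2$.

**Definition.** A reduced plane curve $D$ is **admissible** if:

(a) its irreducible components are smooth and of degree at least $3$;

(b) its singularities are ordinary double points, none of which lies on $Q$;

(c) the divisor it cuts on $Q$ has only even multiplicities.

**Theorem A.** *Let $m\ge2$ and let $D$ be an admissible curve of degree $m+5$. There is a smooth unirational Moishezon threefold $X$, birational to a conic bundle over $\mathbb P^2$ with discriminant $D$, having the following properties.*

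*(i) $\operatorname{Pic}(X)=\mathbb Z\cdot H$, where $H$ is big and $K_X=-2H$.*

*(ii) $X$ contains a smooth rational curve $C$ with $N_{C/X}=\mathcal O(-m)^{\oplus2}$ and $H\cdot C=1-m$. In particular, $X$ is not projective.*

*(iii) $X$ becomes projective after blowing up a disjoint union of smooth rational curves. If $D$ is smooth, it suffices to blow up $C$.*

*(iv) One has*
$$H^3=3-m,\qquad \operatorname{vol}(H)=\frac{3m-1}{m^2}.$$
*For $0<j<m$, the image of the map defined by $|jH|$ is a surface.*

### 2.2. Explicit construction

Let $\Sigma=\mathbb P^1\times\mathbb P^1$, let $\sigma$ exchange the factors, and let $\Delta$ be the diagonal. The quotient by $\sigma$ is a double cover
$$p:\Sigma\to\mathbb P^2$$
branched along $Q$, with $p^*\mathcal O(1)=\mathcal O(1,1)$. Choose an equation $w$ of $\Delta$ with $w^2=p^*q$. Let $\ell$ and $c$ be fibres of the two rulings, labelled so that $\mathcal O(a,b)$ has degree $a$ on $\ell$ and degree $b$ on $c$.

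Put
$$M=\mathcal O(m+1,2),\qquad V=p_*M.$$
The rank two bundle $V$ is a Schwarzenberger bundle. The norm $\xi\mapsto\xi\cdot\sigma^*\xi$ is a quadratic form
$$\operatorname{Nm}:V\to\mathcal O(m+3).$$
Since $\det p_*\mathcal O_\Sigma=\mathcal O(-1)$, we have $\det V=\mathcal O(m+2)$.

Let $\gamma$ be a section of $\sigma^*M\otimes\mathcal O(1,1)=\mathcal O(3,m+2)$. For a local section $\xi$ of $V$, the product $\gamma\xi$ lies in
$$p_*\mathcal O(m+4,m+4)=\mathcal O(m+4)\oplus w\,\mathcal O(m+3).$$
Let $\lambda(\xi)$ be the coefficient of $w$. By duality for $p$, every linear form $V\to\mathcal O(m+3)$ is obtained in this way.

Given also $h\in H^0(\mathbb P^2,\mathcal O(m+3))$, define $Y\subset P(V\oplus\mathcal O)$, with coordinates $[\xi:x]$, by
$$\operatorname{Nm}(\xi)+2x\,\lambda(\xi)=h\,x^2. \tag{$*$}$$
Let $\varphi:Y\to\mathbb P^2$ be the projection, and put $L=\varphi^*\mathcal O(1)$ and $E=\{x=0\}\subset Y$.

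**Local equation.** Since $p$ is finite, we can trivialize $M$ over the inverse image of a small Zariski open set. Write $\xi=u+vw$ and $\gamma=g+g'w$ there. Then $\operatorname{Nm}(\xi)=u^2-qv^2$ and $\lambda(\xi)=gv+g'u$. With $z=u+g'x$ and $r=h+g'^2$, equation $(*)$ becomes
$$z^2=qv^2-2gvx+rx^2. \tag{1}$$
Thus every fibre of $\varphi$ is a conic, and the discriminant is
$$F=g^2-qr=\operatorname{Nm}(\gamma)-qh,$$
a form of degree $m+5$. Off $Q$, in the chart $x=1$, equation (1) reads
$$z^2-q\,(v-g/q)^2=-F/q. \tag{2}$$

**Claim 1.** *One can choose $\gamma$ and $h$ so that $F$ is an equation of $D$.*

**Proof.** By (c), the divisor $D|_Q$ is twice an effective divisor $\mathfrak d$ of degree $m+5$ on $Q\simeq\Delta$. Since $H^1(\Sigma,\mathcal O(2,m+1))=0$, some $\gamma$ cuts out $\mathfrak d$ on $\Delta$. Then $\operatorname{Nm}(\gamma)$ cuts out $2\mathfrak d$ on $Q$. It therefore differs from a suitably scaled equation of $D$ by a multiple of $q$. ∎

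We fix such a choice.

**Claim 2.** *The divisor $E$ is isomorphic to $\Sigma$ over $\mathbb P^2$, and $\mathcal O(E)|_E=\mathcal O(-1,-m)$.*

**Proof.** Locally $E=\{u^2=qv^2\}\subset P(V)$, so $v\ne0$ on $E$. The kernel of the evaluation map $p^*V\to M$ defines a morphism $\Sigma\to E$, given locally by $[u:v]=[-w:1]$. This is an isomorphism.

The tautological line bundle on $E$ is that kernel, namely
$$p^*\det V\otimes M^{-1}=\mathcal O(1,m).$$
The coordinate $x$ is a section of the dual of the tautological bundle, which gives the claim. ∎

**Claim 3.** *The only singularities of $Y$ are ordinary double points, one above each double point of $D$. None of them lies on $E$.*

**Proof.** The Cartier divisor $E$ is smooth, so $Y$ is smooth along it. Set $x=1$.

At a singular point of (1) above $Q$, the derivatives in $z$ and $v$ give $z=g=0$, and the equation then gives $r=0$. Hence $F=g^2-qr$ vanishes to order at least two at a point of $Q$, contrary to (b).

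Off $Q$, the assertion follows from (2). ∎

Let $Y'\to Y$ be any analytic small resolution, and keep the notation $E,L$ on $Y'$. Since $E\cdot\ell=-1$, the Fujiki–Nakano theorem gives a blow-down
$$\pi:Y'\to X$$
contracting the curves $\ell$. It maps $E$ onto a smooth rational curve $C$. The threefold $X$ is smooth and compact. It is Moishezon because it is bimeromorphic to $Y$.

### 2.3. Proof of Theorem A

**Lemma.** *If $\Gamma$ is a component of $D$, then $q$ is not a square in $\mathbb C(\Gamma)$.*

Here $q$ is regarded as a rational function after division by the square of a linear form.

**Proof.** Otherwise a component of $p^{-1}(\Gamma)$ maps birationally, hence isomorphically, onto the smooth curve $\Gamma$. Its type $(a,b)$ satisfies $a+b=e:=\deg\Gamma$. Comparing genera gives
$$\frac{(e-1)(e-2)}2=(a-1)(b-1)\le\frac{(e-2)^2}{4},$$
which is impossible for $e\ge3$. ∎

**The Picard group.** By (2) and the lemma, the fibre of $\varphi$ over the generic point of a component of $D$ is integral: it consists of two distinct conjugate lines. Over the generic point of any other curve, the fibre is a smooth conic. Hence every prime divisor of $Y$ that does not dominate $\mathbb P^2$ is the pull-back of a plane curve.

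The generic conic has no rational point. Indeed, a rational section would extend over the generic point of a component of $D$. As $Y$ is smooth there, the section would pass through a smooth point of the fibre and single out one of the two conjugate lines.

The Picard group of the generic conic is therefore generated by the point of degree two cut out by $E$. It follows that $L$ and $E$ generate $\operatorname{Cl}(Y)$. They are independent, as one sees by intersecting with $\ell$ and with a general fibre. Thus
$$\operatorname{Pic}(Y')=\operatorname{Cl}(Y)=\mathbb ZL\oplus\mathbb ZE.$$
The subgroup $\pi^*\operatorname{Pic}(X)$ consists of the classes of degree zero on $\ell$. Consequently
$$\operatorname{Pic}(X)=\mathbb Z\cdot H,\qquad\pi^*H=L+E.$$

**The canonical bundle.** Let $\zeta$ be the dual of the tautological class on $P(V\oplus\mathcal O)$, so that $\zeta|_Y=E$. This bundle has canonical class $-3\zeta-(m+5)L$, and $Y$ has class $2\zeta+(m+3)L$. Adjunction gives
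$$K_Y=-E-2L.$$
The same formula holds on $Y'$, where also $K_{Y'}=\pi^*K_X+E$. Hence $K_X=-2H$.

**The curve $C$.** We have $H\cdot C=(L+E)\cdot c=1-m$. The normal bundle of $C$ is projectively trivial, and its degree is $-K_X\cdot C-2=-2m$. It is therefore $\mathcal O(-m)^{\oplus2}$.

On the image of a general conic, $H$ has degree $2$. So neither $H$ nor $-H$ is nef, and $X$ is not projective.

**The projective model.** Blow up $X$ along $C$ and the exceptional curves of $Y'\to Y$, which are pairwise disjoint. The result is the blow-up $\widetilde Y$ of $Y$ at its double points, which is projective.

The base change of $\varphi$ to $E\simeq\Sigma$ has a section, so it is rational. Hence $X$ is unirational.

**Sections and volume.** Claim 2 gives
$$L^3=0,\qquad L^2E=2,\qquad LE^2=-m-1,\qquad E^3=2m.$$
In particular $H^3=(L+E)^3=3-m$.

The class $jL+iE$ has degree $j-mi$ on the curves $c$, which cover $E$. All its sections therefore vanish on $E$ when $i>j/m$. Removing $E$ repeatedly, we obtain
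$$H^0(X,jH)=H^0\bigl(Y,\;jL+\lfloor j/m\rfloor E\bigr)\qquad(j\ge0).$$
For $j<m$, this space is $H^0(\mathbb P^2,\mathcal O(j))$.

The class $mL+E$ is nef on $Y$. Indeed, it is nonnegative on curves not contained in $E$, and its restriction to $E$ is $\mathcal O(m-1,0)$. Hence
$$\operatorname{vol}(H)=\frac{(mL+E)^3}{m^3}=\frac{3m-1}{m^2}>0.$$
This shows that $H$ is big and completes the proof. ∎

## 3. Unboundedness

### 3.1. Statement of the result

**Theorem B.** *For every $k\ge2$ there is an admissible curve $D$ that is a union of $k$ quartics. The corresponding threefold $X$ of Theorem A satisfies*
$$(\mathbb Z/2)^{k-1}\subset H^3(X,\mathbb Z).$$
*As $k$ varies, these threefolds are not stably birationally bounded.*

Together with Theorem A, applied with $m=4k-5$, this gives the first theorem of the introduction.

### 3.2. Choice of the curve

We choose the components $D_i=\{F_i=0\}$ successively. Take a conic $\{g_i=0\}$ meeting $Q$ in four distinct points, none of which lies on an earlier component. Consider the linear system of quartics
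$$t\,g_i^2-q\,h_i,\qquad t\in\mathbb C,\quad h_i\in H^0(\mathbb P^2,\mathcal O(2)).$$

Its base locus consists of those four points. A general member is smooth there, because $d(qh_i)\ne0$, and it is smooth elsewhere by Bertini's theorem.

The system has no base point on $D_1\cup\dots\cup D_{i-1}$. A general member therefore meets this curve transversally, away from its double points and away from $Q$.

Take $F_i=g_i^2-qh_i$ general. Then $D=D_1\cup\dots\cup D_k$ is admissible.

### 3.3. Proof of Theorem B

Let $K=\mathbb C(\mathbb P^2)$ and let $y$ be a linear form. Put
$$A_i=\left(\frac q{y^2},\ \frac{F_i}{y^4}\right)\in\operatorname{Br}(K).$$

The residue of $A_i$ along $D_i$ is the class of $q$, which is nontrivial by the lemma of §2.3. Its residue along $D_j$ is trivial for $j\ne i$. So the $A_i$ generate a subgroup $(\mathbb Z/2)^k$ of $\operatorname{Br}(K)$. By (B3), the image of this subgroup in $\operatorname{Br}(\mathbb C(Y))$ has rank at least $k-1$.

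**Claim.** *The image of each $A_i$ belongs to $\operatorname{Br}(\widetilde Y)$.*

**Proof.** We apply (B2) to each prime divisor $G$ of $\widetilde Y$.

If $G$ dominates $\mathbb P^2$, or a curve other than $Q$ and $D_i$, both entries have even valuation along $G$. The residue is trivial.

If $G$ dominates $Q$, the second entry is a unit with residue class $(g_i/y^2)^2$.

If $G$ dominates $D_i$, the first entry is a unit. On $G$, equation (2) gives
$$q=\left(\frac{z}{v-g/q}\right)^2,$$
so its residue class is a square.

Since the fibres of $\varphi$ are curves, the only remaining divisors are the exceptional divisors of $\widetilde Y\to Y$. Such a divisor maps to a point outside $Q$. Up to a square, the first entry is then a unit whose residue class is a nonzero complex number, hence a square. ∎

The threefold $\widetilde Y$ is unirational, so $H^2(\widetilde Y,\mathcal O)=0$. By (B1), the group $H^3(\widetilde Y,\mathbb Z)$ contains $(\mathbb Z/2)^{k-1}$.

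Blowing up smooth rational curves does not change $H^3$, so the same holds for $X$. The lemma of §1.2, applied to the threefolds $\widetilde Y$, proves the last assertion. ∎

## 4. A classification in dimension 3

### 4.1. Statement of the result

**Theorem C.** *Let $X$ be a smooth Moishezon threefold with $\operatorname{Pic}(X)=\mathbb Z$ and $-K_X$ big. Suppose that the blow-up $\pi:Y\to X$ along a smooth connected curve $C$ is projective, and let $E$ be its exceptional divisor. Then one of the following holds.*

*(i) $X$ is birational to a projective Fano threefold with canonical singularities.*

*(ii) $Y$ is a conic bundle over $\mathbb P^2$ belonging to a fixed bounded family.*

*(iii) $Y$ is given by $(*)$ for some $m\ge2$, $\gamma$ and $h$, with $E=\{x=0\}$, and $\pi$ is the contraction of the curves $\ell$.*

*In particular, the threefolds not covered by (iii) are birationally bounded.*

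### 4.2. The cone of curves of $Y$

Put $B=\pi^*(-K_X)$, so that $-K_Y=B-E$. Let $\ell$ be a fibre of $E\to C$. Then
$$B\cdot\ell=0,\qquad E\cdot\ell=K_Y\cdot\ell=-1.$$

The Picard number of $Y$ is two. An ample class has the form $sB-tE$. Here $t>0$ by intersection with $\ell$, and $s>0$ because the direct image of an ample class is big. Hence $B$ is positive on every curve not contained in $E$. This is Kollár's observation; see [Bon95, §3.1].

**The case $-K_X\cdot C\ge0$.** Then $B$ is nef and big, and $jB-K_Y$ is ample for large $j$. By the base-point-free theorem, $B$ is semiample, and hence so is $-K_X$.

The associated morphism from $X$ to a normal projective variety contracts at most the curve $C$. Its target is a Fano threefold with canonical singularities. This is case (i).

**The case $-K_X\cdot C<0$.** Now $B$ takes both signs on curves. The cone of curves has one extremal ray $R_-$ on which $B$ is negative, and one extremal ray $R_+$ on which $B$ is positive.

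**Claim.** *The ray $R_+$ is $K_Y$-negative.*

**Proof.** Since $K_Y\cdot\ell<0$, one of the two rays is $K_Y$-negative. Suppose it is $R_-$.

All curves of this ray lie in $E$, so its contraction is birational with exceptional divisor $E$. It does not contract $\ell$. By Mori's theorem it is therefore the blow-up of a smooth curve. A fibre $\ell'$ satisfies $E\cdot\ell'=K_Y\cdot\ell'=-1$. This gives $B\cdot\ell'=0$, a contradiction. ∎

Let $\varphi:Y\to S$ be the contraction of $R_+$.

Suppose first that $\varphi$ is birational. Then $S$ is terminal and $\mathbb Q$-factorial, with Picard number one. The class $K_Y$ is not pseudoeffective, since its direct image $K_X$ is not. As $S$ is terminal, $K_S$ is not pseudoeffective either. Thus $-K_S$ is ample, and we are in case (i).

Suppose now that $\varphi$ is a fibration. The class $B$ is nonpositive on every curve of $E$, so $\varphi$ is finite on $E$. Hence $\varphi$ is a conic bundle over a smooth surface of Picard number one. This surface is covered by the rational curves $\varphi(\ell)$, so it is $\mathbb P^2$.

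### 4.3. End of the proof of Theorem C

Put $L=\varphi^*\mathcal O(1)$, and let $\delta=L^2E$ be the degree of $E\to\mathbb P^2$. Since $E$ is ruled, $\delta\ge2$. Intersecting with a conic, we may write
$$-K_Y\equiv\frac2\delta E+aL.$$
Intersecting with $\ell$ gives $a\,(L\cdot\ell)=1+2/\delta$. Hence $0<a\le2$. By adjunction,
$$K_E\equiv\Bigl(\bigl(1-\tfrac2\delta\bigr)E-aL\Bigr)\Big|_E. \tag{3}$$

**The case $\delta\ge3$.** The class $L|_E$ is ample, so $K_E+3L|_E$ is nef by the cone theorem. By (3) and the inequality $1-2/\delta\ge1/3$, the class $E+9L$ is nef on $E$. It is then nef on $Y$.

Consider the line bundle
$$A=-K_Y+7L\equiv\frac2\delta(E+9L)+\Bigl(a+7-\frac{18}\delta\Bigr)L.$$
It is a positive combination of two independent nef classes, so it is ample. Moreover, $A-L$ is nef.

We have $B\cdot E\cdot L=(-K_X\cdot C)(L\cdot\ell)<0$ and $B\equiv(1+2/\delta)E+aL$. These give $E^2L<0$. Nefness of $E+9L$ gives $E^2L\ge-9\delta$. The Hodge index theorem on $E$ then yields
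$$E^3\le\frac{(E^2L)^2}{\delta}\le81\,\delta.$$
Therefore
$$A^3=\frac8{\delta^3}E^3+\frac{12(a+7)}{\delta^2}E^2L+6(a+7)^2\le72+486.$$

Finally, $K_Y\cdot A^2=7L\cdot A^2-A^3$ is bounded, because $0\le L\cdot A^2\le A^3$. The Kollár–Matsusaka theorem gives case (ii).

**The case $\delta=2$.** The smooth double plane $E$ has ample anticanonical class by (3). Its branch curve is therefore a conic or a quartic. A quartic would give $K_E^2=2$, whereas $K_E^2$ is divisible by $8$ for a $\mathbb P^1$-bundle over a curve.

Thus $E\to\mathbb P^2$ is the cover $p:\Sigma\to\mathbb P^2$. We have $a=2$ and $\mathcal O(E)|_E=\mathcal O(-1,-m)$ for some integer $m$. Since $B\cdot c=2(1-m)<0$, we get $m\ge2$.

Now $E=-K_Y-2L$, so $\varphi_*\mathcal O(E)$ embeds $Y$ as a conic bundle. There is an exact sequence
$$0\to\mathcal O\to\varphi_*\mathcal O(E)\to p_*\mathcal O(-1,-m)\to0.$$
By duality for $p$, the dual of the last term is $p_*\mathcal O(2,m+1)\simeq V$. The sequence splits, because $H^1(\mathbb P^2,V)=H^1(\Sigma,M)=0$. Hence $Y\subset P(V\oplus\mathcal O)$, with $E=\{x=0\}$.

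Over a point outside $Q$, the fibre of $V$ is the sum of two lines, one for each sheet of $p$. The two points of $E$ correspond to these lines, which are the isotropic lines of $\operatorname{Nm}$.

The equation of $Y$ therefore restricts on $x=0$ to a nonzero constant multiple of $\operatorname{Nm}$. After scaling, it has the form $(*)$. This is case (iii).

The last assertion of the theorem follows from [KMMT00]. ∎

### 4.4. Some comments

In Theorem A, the centre $C$ is the only curve on which $-K_X$ has negative degree. Indeed, $L+E$ is nonnegative on all curves of $Y'$ not contained in $E$. Thus birational boundedness already fails when $-K_X$ is negative on a single smooth rational curve.

Taking products with $\mathbb P^{n-3}$ gives, in every dimension $n\ge4$, stably birationally unbounded Moishezon manifolds with big anticanonical bundle and Picard group $\mathbb Z^2$. We do not know the answer to the following.

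**Question.** *Are the Moishezon manifolds with Picard group $\mathbb Z$ and big anticanonical bundle birationally unbounded in every dimension $n\ge4$?*
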